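\documentclass[11pt,reqno]{amsart}

\numberwithin{equation}{section}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Alex}{\mathrm{Alex}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ca}{\tilde\measuredangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A Short Proof of the Packing Estimate]{A Short Proof of the Packing Estimate for the Singular Sets of Alexandrov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-dimensional Alexandrov space with curvature $\ge -1$, and let $\cS^k_{\epsilon,r}(X)$ be its $(k,\epsilon)$-singular set at scale $r$. Li and Naber proved that disjoint balls $B_{r_i}(x_i)$ with $x_i\in\cS^k_{\epsilon,\beta r_i}(X)\cap B_1(p)$ and $r_i\le1$ satisfy $\sum r_i^k<C$, where $\beta$ and $C$ depend only on $n$ and $\epsilon$. We give a short proof of this theorem. It uses strainers and a pigeonhole argument which finds three almost collinear points in any large set. No analysis of conical scales is needed.
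\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\Alex^n(\kappa)$ for the class of complete $n$-dimensional Alexandrov spaces whose curvature is at least $\kappa$. The $k$-th singular stratum $\cS^k(X)$ of such a space consists of the points whose tangent cone has no $\R^{k+1}$ factor. This note gives a short proof of the main theorem of Li and Naber \cite{LN}, which controls the following effective version of these strata.

\begin{definition}[Quantitative singular sets, \cite{LN}]\quad
\begin{enumerate}
\item A ball $B_r(x)\subseteq X$ is \emph{$(k,\epsilon)$-splitting} if its Gromov--Hausdorff distance to some $r$-ball in some metric product $\R^k\times Z$ is at most $\epsilon r$.
\item $\cS^k_{\epsilon,r}(X)$ is the set of $x\in X$ for which $B_r(x)$ fails to be $(k+1,\epsilon)$-splitting, and $\cS^k_\epsilon(X)=\bigcap_{0<r\le1}\cS^k_{\epsilon,r}(X)$.
\end{enumerate}
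\end{definition}

The bound $\dim_\cH\cS^k(X)\le k$ goes back to Burago, Gromov and Perelman \cite{BGP}. Quantitative strata were introduced by Cheeger and Naber \cite{CN} under a lower Ricci bound, and estimates of the sharp order, depending on a lower volume bound, were obtained in that setting in \cite{CJN}. For Alexandrov spaces, Li and Naber answered a question from \cite{KLP} with the following theorem, whose constants do not involve the volume.

\begin{theorem}[Packing estimate, \cite{LN}]\label{t:main}
Given $n\in\mathbb N$ and $\epsilon>0$, there are $C=C(n,\epsilon)$ and $\beta=\beta(n,\epsilon)>0$ with the following property. Let $p\in X\in\Alex^n(-1)$, let $k\ge0$, and let $\{B_{r_i}(x_i)\}_{i\in I}$ be disjoint balls with $x_i\in B_1(p)$ and $r_i\le1$.
\begin{enumerate}
\item[(i)] If $x_i\in\cS^k_{\epsilon,\beta r_i}(X)$ for all $i$, then $\sum_{i\in I}r_i^k<C$.
\item[(ii)] If $r_i=r$ and $x_i\in\cS^k_{\epsilon,r}(X)$ for all $i$, then $|I|<Cr^{-k}$.
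\end{enumerate}
\end{theorem}

\begin{corollary}[Hausdorff measure and volume estimates, \cite{LN}]\label{c:measure}
For $p\in X\in\Alex^n(-1)$ and $0<r\le1$,
\[
\cH^k\big(\cS^k_\epsilon(X)\cap B_1(p)\big)\le C(n,\epsilon),\qquad
\cH^n\big(B_r(\cS^k_{\epsilon,r}(X))\cap B_1(p)\big)\le C(n,\epsilon)\,r^{n-k}.
\]
\end{corollary}

The only earlier proof of Theorem \ref{t:main} known to us is the original one. It establishes an almost rigidity theorem for packing numbers, deduces that each point has boundedly many non-conical scales, and develops a theory of splitting maps by means of gradient flows. It then controls the fibers of these maps with an iterated covering construction. We replace all of this by one pigeonhole lemma and one application of the four-point comparison inequality.

The ingredients have precedents. Strainers, the selection of a lacunary sequence from a large set, and the extension of a strainer along an almost level direction come from the dimension estimate in \cite[\S10]{BGP}; see \cite{HY} for a recent use of that method. Closest to our argument is the work of Lytchak and Nagano \cite[\S10]{LyN} on geodesically complete spaces with an \emph{upper} curvature bound. They show that a fiber of a strainer map has boundedly many points where the map cannot be extended, and they deduce Hausdorff measure bounds. A form of our Lemma \ref{l:three} was proved by Lebedeva, Ohta and Zolotov \cite{LOZ}. The final bookkeeping, namely bounded overlap in $\R^k$ and a dyadic summation in an induction on $k$, follows \cite[\S6]{LN}. Our contribution is the observation that the pigeonhole lemma gives the bounded overlap directly, for balls of arbitrary unequal radii.

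We use no result from \cite{LN}, \cite{LyN} or \cite{LOZ}. The only facts quoted without proof are the textbook ones listed at the start of Section \ref{s:comparison}. The rectifiability theorem and the examples of \cite{LN} are separate results and are not treated here.

\section{Outline of the Proof}

We write $|xy|$ for distance. The symbol $\ca\,axb$ denotes the angle at $x$ of the triangle in the hyperbolic plane with side lengths $|xa|,|xb|,|ab|$. We first restate the problem in terms of strainers.

\begin{definition}[Strainers]
A \emph{$(k,\delta)$-strainer of size $r$} at $x$ consists of points $a_1^\pm,\dots,a_k^\pm$, each at distance at least $r$ from $x$, such that
\[
\ca\,a_s^+xa_s^-\ge\pi-\delta,\qquad \ca\,a_s^\pm xa_t^\pm\ge\tfrac\pi2-\delta\quad(s\ne t)
\]
for all choices of signs. Let $\cN^k_{\delta,r}$ be the set of points of $X$ which have no $(k+1,\delta)$-strainer of size $r$.
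\end{definition}

Note that a strainer of size $r$ is also a strainer of every smaller size. By a \emph{packing} we mean a finite set $A\subseteq X$ together with radii $r_x\in(0,1]$, $x\in A$, such that $|xy|\ge r_x$ for all distinct $x,y\in A$.

\begin{theorem}[Packing estimate for unstrained points]\label{t:strainer}
Let $p\in X\in\Alex^n(-1)$, $0\le k\le n$ and $0<\delta<1$. If $A\subseteq B_1(p)$ is a packing with $x\in\cN^k_{\delta,r_x}$ for all $x\in A$, then $\sum_{x\in A}r_x^k\le C(n,\delta)$.
\end{theorem}

Strained points have almost splitting neighborhoods (Lemma \ref{l:split}), so this implies Theorem \ref{t:main}. That lemma is the only source of the factor $\beta$, and the only place where we argue by compactness.

To see why Theorem \ref{t:strainer} holds, suppose first that $A$ lies in a small ball with a $k$-strainer, and let $u$ be the associated distance map to $\R^k$. Center at each $u(x)$ a cube whose side is a small multiple of $r_x$. If two cubes meet, then the segment between the corresponding points of $A$ is almost orthogonal to the strainer, whatever the two radii are. If many cubes share a point, then three of the corresponding points are almost collinear (Lemma \ref{l:three}). The outer two extend the strainer at the middle one (Lemma \ref{l:extend}), which is forbidden. So the cubes have bounded overlap, and we can add up their volumes (Lemma \ref{l:local}).

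In general we sort the points by the size $\ell$ of their largest $k$-strainer. By induction on $k$, the points with a given dyadic $\ell$ lie in $C\ell^{1-k}$ small balls as above. Each ball contributes $C\ell^k$, and the resulting series converges.

\section{Comparison Angles and Packing Numbers}\label{s:comparison}

In this section we find almost collinear triples in large sets. We begin with the standard facts about $X\in\Alex^n(-1)$ that are used in this note; see \cite{BGP} and \cite[Chapter 10]{BBI}.

\begin{enumerate}
\item[(A)] (\emph{Angle comparison}) The angle $\ca\,axb$ does not decrease when $a$ or $b$ moves toward $x$ along a shortest path. Also $\ca\,axb+\ca\,bxc+\ca\,cxa\le2\pi$ for all $a,b,c\ne x$.
\item[(B)] (\emph{Bishop--Gromov}) The ratio of $\cH^n(B_r(x))$ to the volume of an $r$-ball in hyperbolic $n$-space is positive, at most $1$, and nonincreasing in $r$. Consequently, for $\lambda\le1$ and $R\le2$, a $\lambda R$-separated subset of a closed $R$-ball has at most $C(n)\lambda^{-n}$ points. Hence any subset $S$ of such a ball is covered by $C(n)\lambda^{-n}$ balls of radius $\lambda R$ centered in $S$.
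\item[(C)] (\emph{Compactness and splitting}) Pointed spaces in $\Alex^n(-\kappa_j)$ with $\kappa_j\to0$ subconverge to a nonnegatively curved Alexandrov space $Y$ of dimension at most $n$. By the splitting theorem, $Y=\R^m\times Z$ for some $m\ge0$ and some $Z$ containing no line.
\end{enumerate}

From now on $\sigma\in(0,1)$ is a parameter and
\[
\eta=\sigma^2/50 .
\]
The next lemma is hyperbolic trigonometry, and it holds in any metric space.

\begin{lemma}[Thin triangles]\label{l:thin}
Let $0<\ell\le2$. Suppose that $|ay|,|by|\ge\ell$ and $0<|yz|\le\eta\ell$. Then:
\begin{enumerate}
\item[(i)] $|\ca\,azb-\ca\,ayb|\le\sigma$;
\item[(ii)] $\ca\,ayz+\ca\,azy\ge\pi-\sigma$;
\item[(iii)] if $\big||ay|-|az|\big|\le\eta|yz|$, then $\ca\,ayz$ and $\ca\,azy$ are both at least $\frac\pi2-\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha,\alpha'\in[0,\pi]$ we have $|\cos\alpha-\cos\alpha'|\ge1-\cos(\alpha-\alpha')$, and $1-\cos\sigma\ge16\eta$. So two angles differ by at most $\sigma$ if their cosines differ by at most $16\eta$. Note also that $\coth t\le1+1/t\le4/\ell$ for $t\ge\ell/2$.

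For (i), put
\[
F(s,t)=\frac{\cosh s\cosh t-\cosh|ab|}{\sinh s\sinh t},
\]
so that $\partial_sF=\coth t-F\coth s$, and symmetrically for $\partial_tF$. On the segment from $(|ay|,|by|)$ to $(|az|,|bz|)$ we have $s,t\ge\ell/2$, and the numbers $s,t,|ab|$ satisfy the triangle inequalities. Thus $|F|\le1$ there, and both partial derivatives are bounded by $8/\ell$. The values of $F$ at the endpoints, which are $\cos\ca\,ayb$ and $\cos\ca\,azb$, therefore differ by at most $16\eta$.

For (ii) and (iii), take a comparison triangle $\tilde a\tilde y\tilde z$. Let $f\ge\ell/2$ be the distance from $\tilde a$ along the side from $\tilde y$ to $\tilde z$, parametrized by arclength. Then
\[
f'(0)=-\cos\ca\,ayz,\qquad f'(|yz|)=\cos\ca\,azy,\qquad 0\le f''=(1-f'^2)\coth f\le4/\ell .
\]
Hence $f'$ varies by at most $4\eta$, which gives (ii). In (iii) the mean value of $f'$ is at most $\eta$ in absolute value, so $|f'|\le5\eta$ and the claim follows.
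\end{proof}

\begin{lemma}[Three almost collinear points]\label{l:three}
There is $N=N(n,\sigma)$ such that any set $S\subseteq X$ of diameter at most $2$ with at least $N$ points contains distinct points $z^+,y,z^-$ with $\ca\,z^+yz^-\ge\pi-2\sigma$.
\end{lemma}

\begin{proof}
By (B) there is an integer $L=L(n,\sigma)$ with two properties. Any set of diameter $D\le2$ is a union of $L$ sets of diameter at most $\eta D/2$. Among any $L$ points of a closed ball of radius $t\le2$, two are at distance at most $\sigma t/2$.

Put $N=2L^L$ and assume that $S$ is finite. Repeatedly keeping the most populous part, we obtain $S=S_0\supseteq S_1\supseteq\dots\supseteq S_L$ with $|S_L|\ge2$ and with diameters $D_{j+1}\le\eta D_j/2$. Fix $z\in S_L$, and let $y_j$ be a point of $S_j$ farthest from $z$. Since $D_j/2\le|zy_j|\le D_j$, we have
\begin{equation}\label{e:lacunary}
0<|zy_j|\le\eta\,|zy_i|\qquad\text{for } i<j.
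\end{equation}

Move $y_1,\dots,y_L$ toward $z$ along shortest paths until all are at distance $t=|zy_L|$ from $z$. Two of the new points, with indices $i<j$ say, are at distance $d\le\sigma t/2$. Their comparison angle $\theta$ at $z$ satisfies $\sin(\theta/2)=\sinh(d/2)/\sinh t\le\sigma/4$, so $\theta\le\sigma$. By (A), $\ca\,y_izy_j\le\sigma$. Now \eqref{e:lacunary} and Lemma \ref{l:thin}(ii), with $\ell=|zy_i|$, give $\ca\,y_iy_jz\ge\pi-2\sigma$.
\end{proof}

\section{Splitting and Dimension Reduction}

\subsection{Strainers and splitting}
The following fact is well known, and we include its proof.

\begin{lemma}[Strained implies splitting]\label{l:split}
Given $n$ and $\epsilon>0$, there is $\delta=\delta(n,\epsilon)\in(0,1)$ such that $\cS^k_{\epsilon,\delta r}(X)\subseteq\cN^k_{\delta,r}$ for all $X\in\Alex^n(-1)$, $0\le k\le n$ and $0<r\le1$.
\end{lemma}

\begin{proof}
Otherwise, for some fixed $k$, there are $\delta_j\to0$ and points $x_j\in X_j$ with $(k+1,\delta_j)$-strainers of size $r_j\le1$ such that $B_{\delta_jr_j}(x_j)$ is not $(k+1,\epsilon)$-splitting. Rescale these balls to radius $1$. By (C), the spaces $(X_j,x_j)$ subconverge to $(Y,y)$, where $Y=\R^m\times Z$ and $Z$ contains no line.

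The shortest paths from $x_j$ to the strainer points now have length at least $1/\delta_j$, so they subconverge to rays $\gamma_1^\pm,\dots,\gamma_{k+1}^\pm$ starting at $y$. By (A), the strainer inequalities hold for the points at any fixed distance $\tau>0$ along these paths. In the limit they become
\[
|\gamma_s^+(\tau)\gamma_s^-(\tau)|=2\tau,\qquad|\gamma_s^\pm(\tau)\gamma_t^\pm(\tau)|\ge\sqrt2\,\tau\quad(s\ne t).
\]
Thus each $\gamma_s^+\cup\gamma_s^-$ is a line. Its projection to $Z$ is a line or a point, hence a point. So these $k+1$ lines lie in the copy of $\R^m$ through $y$, and the inequalities say that they are pairwise orthogonal. Therefore $m\ge k+1$. Since the rescaled balls converge to $B_1(y)$, this is a contradiction.
\end{proof}

\subsection{Dimension reduction}
We now show that an almost collinear triple in an almost level position adds a pair to a strainer. We use the maximum norm $\|\cdot\|$ on $\R^k$.

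\begin{lemma}[Extending a strainer]\label{l:extend}
Let $k\ge1$, and let $a_1^\pm,\dots,a_k^\pm$ be a $(k,\sigma)$-strainer of size $\ell\le1$ at $q$. Put
\[
B=B_{\eta\ell/4}(q),\qquad u(x)=\big(|a_1^+x|,\dots,|a_k^+x|\big).
\]
Suppose that $z^+,y,z^-\in B$ are distinct and satisfy
\[
\ca\,z^+yz^-\ge\pi-2\sigma,\qquad\|u(y)-u(z^\pm)\|\le\eta\,|yz^\pm| .
\]
Then $a_1^\pm,\dots,a_k^\pm,z^\pm$ is a $(k+1,4\sigma)$-strainer at $y$ of size $\min\{|yz^+|,|yz^-|\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:thin}(i), the points $a_s^\pm$ form a $(k,2\sigma)$-strainer of size $\ell/2$ at every point of $B$. Let $z$ be either of $z^\pm$. Since $|yz|<\eta\ell/2$, the claim about the size is clear, and Lemma \ref{l:thin} applies to $a_s^\pm,y,z$ with $\ell/2$ in place of $\ell$. It remains to show that $\ca\,a_s^\pm yz\ge\frac\pi2-4\sigma$.

By Lemma \ref{l:thin}(iii), both $\ca\,a_s^+yz$ and $\ca\,a_s^+zy$ are at least $\frac\pi2-\sigma$. The four-point inequality (A) at $z$ then gives
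\[
\ca\,a_s^-zy\le2\pi-\ca\,a_s^+za_s^--\ca\,a_s^+zy\le\tfrac\pi2+3\sigma .
\]
By Lemma \ref{l:thin}(ii), $\ca\,a_s^-yz\ge\frac\pi2-4\sigma$.
\end{proof}

\section{Packing Estimates}

This section contains the proofs of the theorems. We start in a ball that carries a strainer.

\begin{lemma}[Local packing estimate]\label{l:local}
Let $k,q,\ell,B,u$ be as in Lemma \ref{l:extend}. If $A\subseteq B$ is a packing with $r_x\le2\ell$ and $x\in\cN^k_{4\sigma,r_x}$ for all $x\in A$, then
\[
\sum_{x\in A}r_x^k\le N(n,\sigma)\,(4\ell)^k .
\]
\end{lemma}

\begin{proof}
Let $Q_x\subseteq\R^k$ be the open coordinate cube with center $u(x)$ and side $\eta r_x$. If $y\ne z$ and $Q_y$ meets $Q_z$, then
\[
\|u(y)-u(z)\|\le\eta\,\frac{r_y+r_z}2\le\eta\,|yz| .
\]
Suppose that $N=N(n,\sigma)$ of the cubes have a common point. Among the corresponding points of $A$, Lemma \ref{l:three} finds $z^+,y,z^-$ with $\ca\,z^+yz^-\ge\pi-2\sigma$. Since $|yz^\pm|\ge r_y$, Lemma \ref{l:extend} gives a $(k+1,4\sigma)$-strainer of size $r_y$ at $y$, contrary to the hypothesis.

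So each point of $\R^k$ lies in fewer than $N$ cubes. As $u$ is $1$-Lipschitz and $r_x\le2\ell$, all the cubes lie in the cube with center $u(q)$ and side $4\eta\ell$. Comparing volumes gives $\sum(\eta r_x)^k\le N(4\eta\ell)^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:strainer}]
We use induction on $k$, for all $\delta$ simultaneously. Put $\sigma=\delta/4$, and let $C$ denote constants depending only on $n$ and $\delta$.

Let $k=0$. A triple $z^+,y,z^-\in A$ as in Lemma \ref{l:three} would give a $(1,\delta)$-strainer of size $r_y$ at $y$. Hence $|A|<N(n,\sigma)$.

Let $k\ge1$. By the inductive hypothesis, the points $x\in A$ with $x\in\cN^{k-1}_{\sigma,r_x}$ satisfy $\sum r_x^k\le\sum r_x^{k-1}\le C$, and we discard them. Each remaining $x$ has a $(k,\sigma)$-strainer of size $r_x$. Let $\ell(x)$ be the largest $\ell\in\{1,\frac12,\frac14,\dots\}$ such that $x$ has a $(k,\sigma)$-strainer of size $\ell$. Then $r_x\le2\ell(x)$. Put $A_\ell=\{x:\ell(x)=\ell\}$.

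A maximal $2\ell$-separated subset of $A_\ell$ has at most $C\ell^{1-k}$ points. Indeed, for $\ell=1$ it has at most one point. For $\ell\le\frac12$ we have $A_\ell\subseteq\cN^{k-1}_{\sigma,2\ell}$, and the inductive hypothesis applies with all radii equal to $2\ell$. Thus $A_\ell$ is covered by $C\ell^{1-k}$ balls of radius $2\ell$. By (B), it is then covered by $C\ell^{1-k}$ balls of radius $\eta\ell/4$ centered in $A_\ell$.

Each of these centers has a $(k,\sigma)$-strainer of size $\ell$, so Lemma \ref{l:local} applies to the part of $A_\ell$ in each ball. Therefore
\[
\sum_{x\in A_\ell}r_x^k\le C\ell^{1-k}\cdot\ell^k=C\ell .
\]
Summing over $\ell=1,\frac12,\frac14,\dots$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By (B) we have $\cH^n(B_{r_i}(x_i))\ge c(n)\,r_i^n\,\cH^n(B_2(p))$, so $\sum r_i^n\le C(n)$. This settles the case $k\ge n$. Let $k<n$, take $\delta$ from Lemma \ref{l:split}, and put $\beta=\delta$.

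(i) We have $x_i\in\cN^k_{\delta,r_i}$, and $|x_ix_j|\ge r_i$ for $j\ne i$ because the balls are disjoint. Apply Theorem \ref{t:strainer} to every finite subfamily.

(ii) The centers are $r$-separated. If $r\ge\beta$, then $|I|\le C(n)\beta^{-n}$ by (B). If $r<\beta$, then $x_i\in\cN^k_{\delta,r/\beta}$. By Theorem \ref{t:strainer}, a maximal $r/\beta$-separated set of centers has at most $Cr^{-k}$ elements. The $r/\beta$-balls around these elements contain all the centers, and by (B) each contains at most $C(n)\beta^{-n}$ of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:measure}]
Cover $B_2(p)$ by $C(n)$ unit balls and apply Theorem \ref{t:main}(ii) in each. A maximal $2r$-separated subset of $\cS^k_{\epsilon,r}(X)\cap B_2(p)$ then has at most $Cr^{-k}$ points, and the $2r$-balls around them cover this set. Letting $r\to0$ gives the first estimate. The concentric $3r$-balls cover $B_r(\cS^k_{\epsilon,r}(X))\cap B_1(p)$, and each has volume at most $C(n)r^n$ by (B). This gives the second.
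\end{proof}

\end{document}
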